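# Sharp test sets for asymptotic vanishing and for normality of ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Hayasaka's vanishing theorem for multigraded modules by replacing its single degree bound with a system of polymatroid inequalities. For monomial ideals, a parity argument then halves the Reid–Roberts–Vitulli bound: a monomial ideal in $d$ variables is normal once its first $\lceil d/2\rceil$ powers are integrally closed. This is optimal, and we determine the optimal test set for any number of ideals. Finally, we answer Hayasaka's question on arbitrary ideals in the negative: for every $N$ there is an ideal of $k[x,y,z]$ whose $N$-th power is its only power that is not integrally closed.

## 1. Introduction

Let $0\in\mathbb N$, let $e_1,\dots,e_r$ be the unit vectors of $\mathbb Z^r$, and put $e=\sum e_j$. Vectors are ordered coordinatewise. For $n\in\mathbb Z^r$ and a nonempty subset $\sigma\subseteq\{1,\dots,r\}$, write
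$$n(\sigma)=\sum_{j\in\sigma}n_j,\qquad |n|=\sum_j n_j,\qquad \operatorname{supp}n=\{j:n_j\ne0\},\qquad e_\sigma=\sum_{j\in\sigma}e_j .$$
For ideals $I_1,\dots,I_r$, put $\mathbf I^n=\prod I_j^{n_j}$ and $I_\sigma=\prod_{j\in\sigma}I_j$. Analytic spread is denoted by $\lambda$. We call an ideal *closed* if it is integrally closed.

Let $R$ be a Noetherian standard $\mathbb N^r$-graded ring over a local ring $(A,\mathfrak m)$, and let $M$ be a finitely generated $\mathbb Z^r$-graded $R$-module. Put $R_{++}=R_eR$. Let $\operatorname{Supp}_{++}M$ be the set of graded primes in the support of $M$ that do not contain $R_{++}$. The *spread* of $M$ is $s(M)=\dim\operatorname{Supp}_{++}(M/\mathfrak mM)+1$. For $b\in\mathbb Z^r$, consider the condition
$$[H^i_{R_{++}}(M)]_n=0\quad\text{for all } i\ge0 \text{ and all } n\ge b. \tag{$V_b$}$$
If $M$ is Cohen–Macaulay, then $(V_b)$ holds for $b=a(M)+e$, where $a(M)$ is the $a$-invariant vector ([SV, Proposition 3.2], [H, Proposition 2.8]).

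### Previous results

**Theorem (Hayasaka [H, Theorems 1.1 and 4.1]).** *Assume $(V_b)$. Let $N\subseteq M$ be a graded submodule and let $\ell\ge|b|+s(M)-1$. If $[M/N]_n=0$ for all $n\ge b$ with $|n|=\ell$, then $[M/N]_n=0$ for all $n\ge b$ with $|n|\ge\ell$.*

The principal application is to monomial ideals in $d$ variables. To conclude that all powers, or all power products, are closed, it suffices to test:

- $I^n$ for $n\le d-1$ (Reid–Roberts–Vitulli [RRV]);
- $I^n$ for $n\le\lambda(I)-1$ (Singla [Si]);
- $\mathbf I^n$ for $|n|\le d-1$, for ideals primary to the maximal ideal (Sarkar–Verma [SV]);
- $\mathbf I^n$ for $|n|\le\lambda(I_1\cdots I_r)-1$ (Hayasaka [H, Corollary 5.8]).

These are the best general bounds known to me. Recently Cimpoeaș, Nasernejad, Qureshi and Toledo showed that for a squarefree monomial ideal in six variables it suffices to test $I^2$ and $I^3$ [CNQT, Corollary 4.2]. For the integer decomposition property of a lattice polytope of dimension $d$, the standard bound is again $d-1$ ([EW], [BGT]; see [CL] for a recent use).

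Hayasaka asked whether his bound holds for arbitrary ideals in a polynomial ring or a regular local ring [H, Question 5.9].

### New results

For $P\in\operatorname{Supp}_{++}(M/\mathfrak mM)$, let $s_\sigma(P)$ be the Krull dimension of the domain $\bigoplus_{t\ge0}[R/P]_{te_\sigma}$. Define
$$\mathcal P(M)=\bigcup_P\ \{q\in\mathbb N^r:\ q(\sigma)<s_\sigma(P)\text{ for all nonempty }\sigma\}.$$
These inequalities are familiar from the theory of multidegrees [CCLMZ].

**Theorem A.** *Assume $(V_b)$; for example, let $M$ be Cohen–Macaulay and $b=a(M)+e$. Then*
$$M_{b+q}=\sum_{j\in\operatorname{supp}q}R_{e_j}M_{b+q-e_j}\qquad\text{for every }q\in\mathbb N^r\setminus\mathcal P(M).\tag{1}$$
*In particular, if $N\subseteq M$ is a graded submodule and $[M/N]_{b+q}=0$ for all $q\in\mathcal P(M)$, then $[M/N]_n=0$ for all $n\ge b$.*

By [H, Corollary 3.3], $s_{\{1,\dots,r\}}(P)=s(R/P)\le s(M)$. So (1) holds whenever $|q|\ge s(M)$, and this special case gives Hayasaka's theorem by induction on $|q|$. In Example 2.1, equality (1) fails at every point of $\mathcal P(M)$, and the number of degrees to test can drop from $\binom{2r}{r}$ to $2^r$.

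The following consequence strengthens [H, Theorem 5.6].

**Corollary 1.1.** *Let $\dim A=d>0$, and let $I_1,\dots,I_r$ be ideals whose multi-Rees algebra $\mathcal R=\bigoplus\mathbf I^n$ has dimension $d+r$. Suppose that $\overline{\mathcal R}=\bigoplus\overline{\mathbf I^n}$ is Cohen–Macaulay and module-finite over $\mathcal R$. Then every minimal $n$ for which $\mathbf I^n$ is not closed satisfies*
$$n(\sigma)\le\lambda(I_\sigma)-1\quad\text{for all nonempty }\sigma.\tag{2}$$

For monomial ideals there is a further restriction of a different kind.

**Theorem B.** *Let $I_1,\dots,I_r$ be nonzero proper monomial ideals in $k[x_1,\dots,x_d]$, where $k$ is a field. Let $\Pi_j$ be the convex hull of the exponents of the minimal generators of $I_j$, and put $\delta=\dim(\Pi_1+\dots+\Pi_r)\le d$. Suppose that $\mathbf I^n$ is closed for every $n\in\mathbb N^r$ satisfying both (2) and*
$$2|n|-\#\operatorname{supp}n\le\delta.\tag{3}$$
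*Then $\mathbf I^n$ is closed for all $n\in\mathbb N^r$.*

In particular:

- A monomial ideal $I$ is normal if $I^n$ is closed for all $n\le\min\{\lceil d/2\rceil,\lambda(I)-1\}$. In four variables, testing $I$ and $I^2$ suffices.
- If $I$ is generated in one degree, then $\delta=\lambda(I)-1$, so testing $n\le\lambda(I)/2$ suffices.
- For $r$ ideals, testing $|n|\le\min\{\lfloor(d+r)/2\rfloor,\,d-1\}$ suffices.

Say that $(I_1,\dots,I_r)$ *first fails at* $n$ if $\mathbf I^n$ is not closed, while $\mathbf I^m$ is closed for every $m\not\ge n$.

**Theorem C.** *For every nonzero $n\in\mathbb N^r$ with*
$$2|n|-\#\operatorname{supp}n\le d\quad\text{and}\quad|n|\le d-1,\tag{4}$$
*some $r$-tuple of monomial ideals in $d$ variables first fails at $n$.*

Thus, apart from the trivial exponent $0$, (4) defines the smallest downward closed set of exponents that is a valid test for all $r$-tuples of monomial ideals in $d$ variables. In particular, $\lceil d/2\rceil$ is optimal for every $d\ge2$.

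Without the monomial or Cohen–Macaulay hypothesis, no power can be omitted from the test.

**Theorem D.** *Let $k$ be algebraically closed, and let $C\subseteq\mathbb P^m_k$ be a smooth connected projective curve. There is a homogeneous $(x,y,z)$-primary ideal $I\subset k[x,y,z]$ with isomorphisms of vector spaces*
$$\overline{I^n}/I^n\cong H^1(\mathbb P^m,\mathcal I_C(n))\qquad\text{for all }n\ge1.$$
*In particular, for every $N\ge1$ there is such an ideal for which $I^n$ is closed if and only if $n\ne N$.*

Here $\lambda(I)=3$, and the quotients are unchanged by localization at $(x,y,z)$. Any $N\ge3$ therefore answers [H, Question 5.9] negatively in both of its settings. Dimension three is the smallest possible, by Zariski's theorem on products of closed ideals.

## 2. Proof of Theorem A

As in [SV] and [H], we cut by filter-regular elements. We use two facts from [H].

- **(F1)** If $\operatorname{Supp}_{++}(M/\mathfrak mM)=\emptyset$, then $M$ is $R_{++}$-torsion [H, Lemma 3.1].
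- **(F2)** Suppose that $M$ satisfies $(V_b)$, and that $a\in R_{e_i}$ avoids every associated prime of $M$ not containing $R_{++}$. Then $M/aM$ satisfies $(V_{b+e_i})$ [H, Proposition 2.5].

*Proof of Theorem A.* We first make the residue field $\kappa$ infinite by the faithfully flat base change $A\to A[T]_{\mathfrak mA[T]}$. This preserves $(V_b)$, and (1) descends. It also cannot enlarge $\mathcal P(M)$. Indeed, a prime $P'$ of the extended ring $R'$ occurring in the definition contracts to some $P\in\operatorname{Supp}_{++}(M/\mathfrak mM)$. Since $R'/P'$ is a quotient of $(R/P)\otimes_\kappa\kappa(T)$, we have $s_\sigma(P')\le s_\sigma(P)$.

We prove (1) by induction on $|q|$, for all pairs $(M,b)$ at once.

Suppose $q=0\notin\mathcal P(M)$. Since every $s_\sigma(P)$ is positive, $\operatorname{Supp}_{++}(M/\mathfrak mM)$ is empty. By (F1) and $(V_b)$, we get $M_b=[H^0_{R_{++}}(M)]_b=0$, which is (1).

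Now let $q\notin\mathcal P(M)$ with $q_i>0$. Among the associated primes of $M$ and the minimal primes of $M/\mathfrak mM$, consider those that do not contain $R_{++}$. None contains $R_{e_i}$, so by Nakayama's lemma each determines a proper subspace of $R_{e_i}/\mathfrak mR_{e_i}$. As $\kappa$ is infinite, some $a\in R_{e_i}$ avoids them all. Put $M'=M/aM$.

We claim that $q-e_i\notin\mathcal P(M')$. Otherwise some $P'\in\operatorname{Supp}_{++}(M'/\mathfrak mM')$ satisfies $(q-e_i)(\sigma)<s_\sigma(P')$ for all $\sigma$. Choose a minimal prime $P\subseteq P'$ of $M/\mathfrak mM$. Then $P\in\operatorname{Supp}_{++}(M/\mathfrak mM)$ and $a\in P'\setminus P$. The surjection of finitely generated $\kappa$-domains
$$\bigoplus_t[R/P]_{te_\sigma}\longrightarrow\bigoplus_t[R/P']_{te_\sigma}$$
gives $s_\sigma(P')\le s_\sigma(P)$. If $i\in\sigma$, choose $a_j\in R_{e_j}\setminus P$ for $j\in\sigma\setminus\{i\}$. Then $a\prod a_j$ is a nonzero element of the kernel, so the inequality is strict. Hence $q(\sigma)<s_\sigma(P)$ for all $\sigma$. This contradicts $q\notin\mathcal P(M)$ and proves the claim.

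By (F2), the induction hypothesis applies to $M'$, $b+e_i$ and $q-e_i$. It gives
$$M_{b+q}=aM_{b+q-e_i}+\sum_{j\in\operatorname{supp}(q-e_i)}R_{e_j}M_{b+q-e_j},$$
which implies (1). The last assertion of the theorem follows from (1) by induction on $|q|$. ∎

*Proof of Corollary 1.1.* Take $R=\mathcal R$ and $M=\overline{\mathcal R}$. Under our hypotheses $a(M)=-e$ [H, Corollary 5.5], so $(V_0)$ holds. The ring defining $s_\sigma(P)$ is a quotient of the fibre ring of $I_\sigma$, so $s_\sigma(P)\le\lambda(I_\sigma)$. If $n$ violates (2), Theorem A therefore gives
$$\overline{\mathbf I^n}=\sum_{j\in\operatorname{supp}n}I_j\,\overline{\mathbf I^{n-e_j}}.$$
The right side equals $\mathbf I^n$ if all the $\mathbf I^{n-e_j}$ are closed. ∎

The corollary applies to nonzero proper monomial ideals. In that case $\overline{\mathcal R}$ is a normal affine semigroup ring of dimension $d+r$, finite over $\mathcal R$, and it is Cohen–Macaulay by Hochster's theorem [Ho]. Closedness of a monomial ideal can be tested after localizing at $(x_1,\dots,x_d)$.

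**Example 2.1.** Let $X_1,\dots,X_r$ be nonempty sets of variables of $A=k[x_1,\dots,x_d]_{(x_1,\dots,x_d)}$, and put $X_\sigma=\bigcup_{j\in\sigma}X_j$. Fix $t\ge d$, and take $I_j=(x^t:x\in X_j)$, $M=\overline{\mathcal R}$ and $b=0$.

Since $\lambda(I_\sigma)\le\#X_\sigma$, every $q\in\mathcal P(M)$ satisfies $q(\sigma)<\#X_\sigma$ for all $\sigma$. Conversely, these inequalities imply $tq(\sigma)\le(t-1)\#X_\sigma$. Apply Hall's marriage theorem to $tq_j$ copies of each index $j$ and $t-1$ copies of each variable. It yields a monomial in $\prod_j(X_j)^{tq_j}\subseteq\overline{\mathbf I^q}$ with all exponents less than $t$. This monomial is not in $\sum I_j$, so the equality in (1) fails at $q$.

Thus $\mathcal P(M)=\{q:q(\sigma)<\#X_\sigma\text{ for all }\sigma\}$, and this is exactly the set where that equality fails. If the $X_j$ are disjoint pairs, then $\mathcal P(M)=\{0,1\}^r$. The set $|q|\le s(M)-1=r$ has $\binom{2r}{r}$ points.

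## 3. A parity lemma and the proof of Theorem B

Let $T_\delta\subseteq\mathbb N^r$ be the set defined by (3). It is downward closed, because the left side of (3) equals $\sum_{n_j>0}(2n_j-1)$.

**Lemma 3.1.** *Let $G\subset\mathbb Z^p$ be finite, let $\delta\ge0$, and let $\deg:\mathbb Z^p\to\mathbb Z^r$ be a linear map with $\deg G\subseteq\{0,e_1,\dots,e_r\}$. Assume that*
$$\operatorname{rank}\{g\in G:\deg g=e_j\text{ for some }j\in\sigma\}\le\delta+\#\sigma\quad\text{for all }\sigma.\tag{5}$$
*Put $Q=\mathbb NG$ and $\overline Q=\mathbb R_{\ge0}G\cap\mathbb Z^p$. If every element of $\overline Q$ with degree in $T_\delta$ belongs to $Q$, then $Q=\overline Q$.*

The proof combines a parity argument with two classical devices. One is moving along a linear relation (compare Sebő [Se]). The other is reflection in a fundamental parallelepiped (compare [EW], [BGT], [CNQT]).

*Proof.* **Step 1: if $z\in\mathbb Z^p$ and $2z\in Q$, then $z\in Q$.**

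Write $2z=g_1+\dots+g_t$ with $g_i\in G$, allowing repetitions. Partition this list into minimal nonempty sublists whose sums lie in $2\mathbb Z^p$. Then $z$ is the sum of the half-sums of these sublists. So we may assume that the list itself is minimal. Every proper sublist is then linearly independent modulo $2$, and hence over $\mathbb R$.

Let $n=\deg z$. Exactly $2n_j$ members of the list have degree $e_j$. If the members of nonzero degree are linearly independent, (5) gives $2|n|\le\delta+\#\operatorname{supp}n$. As $z\in\overline Q$, the hypothesis gives $z\in Q$.

Otherwise the members of nonzero degree form the whole list, and there is a nontrivial real relation $\sum a_ig_i=0$. After reordering and scaling, $a_1=1$ and $|a_i|\le1$ for all $i$. Then
$$z-g_1=\sum_{i\ge2}\frac{1+a_i}{2}\,g_i\in\overline Q.$$
Let $n'=\deg(z-g_1)$. Delete from the list $g_1$ and one other member of the same degree. The remaining list is linearly independent and has exactly $2n'_j$ members of degree $e_j$. By (5), $n'\in T_\delta$. Hence $z-g_1\in Q$, and so $z\in Q$.

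**Step 2: every $z\in\overline Q$ belongs to $Q$.**

By Carathéodory's theorem, $z=\sum c_ig_i$ with linearly independent $g_i\in G$ and rational $c_i\ge0$. After subtracting integer parts and discarding zero terms, we may assume $0<c_i<1$. Put
$$z'=\sum g_i-z=\sum(1-c_i)g_i\in\overline Q.$$
The degrees $n$ of $z$ and $n'$ of $z'$ have the same support. The sum $|n|+|n'|$ is the number of $g_i$ of nonzero degree, which is at most $\delta+\#\operatorname{supp}n$ by (5). So $n\in T_\delta$ or $n'\in T_\delta$. In the first case $z\in Q$. We may therefore assume $z'\in Q$.

Choose $N\ge1$ such that all $Nc_i$ are integers. For integers $u\ge N$ and $0\le h<N$,
$$(uN-h)z=\sum_i(uNc_i-h)\,g_i+hz'\in Q.$$
Thus every sufficiently large multiple of $z$ lies in $Q$. In particular $2^sz\in Q$ for some $s$. Applying Step 1 $s$ times gives $z\in Q$. ∎

*Proof of Theorem B.* In $\mathbb Z^d\times\mathbb Z^r$, let $G$ consist of the vectors $(\varepsilon,0)$, with $\varepsilon$ a unit vector of $\mathbb Z^d$, and the vectors $(u,e_j)$, with $x^u$ a minimal generator of $I_j$. Let $\deg$ be the second projection. Then (5) holds. Moreover,
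$$(u,n)\in Q\iff x^u\in\mathbf I^n,\qquad(u,n)\in\overline Q\iff x^u\in\overline{\mathbf I^n}.$$
The second equivalence is the Newton polyhedron description of integral closure.

Suppose that some power product is not closed. By Lemma 3.1, there is one whose exponent lies in $T_\delta$. Since $T_\delta$ is downward closed, it contains a minimal $n$ for which $\mathbf I^n$ is not closed. By Corollary 1.1, this $n$ also satisfies (2), contrary to the hypothesis. ∎

Taking $G=\{(u,1):u\in\Pi\cap\mathbb Z^d\}$ in Lemma 3.1 also halves the classical bound for polytopes.

**Corollary 3.2.** *Let $\Pi\subset\mathbb R^d$ be a lattice polytope. Suppose that for $2\le n\le(\dim\Pi+1)/2$, every lattice point of $n\Pi$ is a sum of $n$ lattice points of $\Pi$. Then the same holds for all $n\ge1$.*

## 4. Proof of Theorem C

In the remaining sections, $S$ is a standard graded polynomial ring over $k$, and $\mathfrak m$ is its homogeneous maximal ideal. Both constructions add a power of $\mathfrak m$ to an ideal generated in one degree. Ideals of this shape were used for other counterexamples by Huckaba and Huneke [HH].

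**Lemma 4.1.** *Let $J$ and $K$ be generated by forms of degrees $D$ and $D'$ respectively, allowing $K=S$ with $D'=0$. Put $I=J+\mathfrak m^{D+1}$. For $n,t\ge0$, let $a=\max(n-t,0)$ and $j=D'+nD+t$. Then*
$$[KI^n]_j=[KJ^a]_j\qquad\text{and}\qquad[\overline{KI^n}]_j=[\overline{KJ^a}]_j.$$
*Both $KI^n$ and its closure vanish in degrees below $D'+nD$.*

*Proof.* We have $KI^n=\sum_{s=0}^nKJ^{n-s}\mathfrak m^{s(D+1)}$. The $s$-th summand is the part of $KJ^{n-s}$ in degrees at least $D'+nD+s$. This gives the first equality.

A form $u$ of degree $j$ is integral over a homogeneous ideal $\mathfrak a$ exactly when it satisfies an equation $u^h+c_1u^{h-1}+\dots+c_h=0$ with $c_i\in[\mathfrak a^i]_{ij}$. By the first equality, applied to $K^i$, $in$ and $it$, these coefficient spaces agree for $\mathfrak a=KI^n$ and $\mathfrak a=KJ^a$. This gives the second equality.

Finally, $KI^n$ lies in the closed ideal $\mathfrak m^{D'+nD}$. ∎

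**Lemma 4.2.** *For every $r\ge1$, some $r$-tuple of monomial ideals in $r+1$ variables first fails at $(1,\dots,1)$, and some $r$-tuple in $r+2$ variables first fails at $(2,1,\dots,1)$.*

*Proof.* In $S=k[x,y_1,\dots,y_r,z]$, put
$$J_1=(xy_1y_r,\ z^3),\qquad J_i=(y_{i-1},y_i)\quad(2\le i\le r).$$
For $r\ge2$, the monomial $x^\alpha y^\beta z^\gamma$ lies in $\overline{\mathbf J^m}$ exactly when there are real numbers $s_i\in[0,m_i]$ with
$$s_1\le\alpha,\qquad3(m_1-s_1)\le\gamma,\qquad s_1+s_2\le\beta_1,\qquad s_{i+1}-s_i\le\beta_i-m_i\quad(2\le i\le r).$$
Here $s_{r+1}$ means $s_1$, and $s_i$ is the weight on the first generator of $J_i$. For $r=1$, the conditions involving $\beta$ are replaced by $2s_1\le\beta_1$. The monomial lies in $\mathbf J^m$ exactly when there is an integer solution. We establish three properties.

(a) *If some $m_h=0$, then $\mathbf J^m$ is closed.* In this case $s_h=0$. If $h=1$, round every $s_i$ down. If $h\ge2$, round $s_2,\dots,s_h$ down and round $s_h,\dots,s_r,s_1$ up. In either case all the inequalities are preserved.

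(b) *For every $m$, the ideal $\mathbf J^m$ agrees with its closure in the degree of its generators.* In that degree all the displayed inequalities are equalities. So $s_1=\alpha$ is an integer, and then $s_2,\dots,s_r$ are integers in turn.

(c) *For $\alpha\ge1$, the monomial $u_\alpha=x^\alpha y_1\cdots y_rz^2$ lies in $\overline{J_1\cdots J_r}$ but not in $J_1\cdots J_r$.* Taking all $s_i=1/2$ gives a real solution. On the other hand, each generator of the product either is divisible by $z^3$ or has degree $r+1$ in the $y_i$. So none divides $u_\alpha$.

The proofs of (a) and (c) remain valid after setting $x=1$ and dropping the condition $s_1\le\alpha$. This gives the first tuple.

For the second, take $I_1=J_1+\mathfrak m^4$ and $I_i=J_i$ for $i\ge2$. Apply Lemma 4.1 with $K=\prod_{i\ge2}J_i^{m_i}$. In degree $3m_1+m_2+\dots+m_r+t$, it identifies $\overline{\mathbf I^m}/\mathbf I^m$ with $\overline{\mathbf J^{m'}}/\mathbf J^{m'}$, where
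$$m'=(\max(m_1-t,0),m_2,\dots,m_r).$$
For $t=0$ this component vanishes by (b). If $t\ge1$ and $m\not\ge(2,1,\dots,1)$, then $m'$ has a zero entry, so the component vanishes by (a). For $m=(2,1,\dots,1)$ and $t=1$, the degree is $r+6=\deg u_4$, so the component is nonzero by (c). ∎

The next lemma is a version of the Cayley trick.

**Lemma 4.3.** *If an $r$-tuple of monomial ideals in $d$ variables first fails at $(n_1,\dots,n_r)$, with $r\ge2$, then some $(r-1)$-tuple in $d+1$ variables first fails at $(n_1,\dots,n_{r-2},n_{r-1}+n_r)$.*

*Proof.* Choose a monomial $\mu\in I_r$, and put $\mathfrak a=\mu I_{r-1}$ and $\mathfrak b=I_r$. Then $\mathfrak a\subseteq\mathfrak b$. In $S[w]$, replace the last two ideals by $L=\mathfrak a+w\mathfrak b$.

Let $K$ be a power product of $I_1,\dots,I_{r-2}$. The ideal of coefficients of $w^t$ in $KL^j$ is $K\mathfrak a^{j-t}\mathfrak b^t$ for $t\le j$, and $K\mathfrak b^j$ for $t\ge j$. Its $i$-th power is therefore the ideal of coefficients of $w^{it}$ in $(KL^j)^i$. Considering integral equations that are homogeneous in $w$, we see that $\overline{KL^j}$ is obtained by closing each coefficient ideal.

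Multiplication by a monomial does not affect closedness. Hence $KL^j$ is closed if and only if $KI_{r-1}^{j-t}I_r^t$ is closed for all $0\le t\le j$. The assertion follows. ∎

*Proof of Theorem C.* Adding unused variables changes nothing, and we may use principal ideals at the indices outside $\operatorname{supp}n$. So assume that all $n_j$ are positive.

If $n=(1,\dots,1)$, Lemma 4.2 gives an example in $|n|+1\le d$ variables.

Otherwise, start with the example of Lemma 4.2 for the vector $(2,1,\dots,1)$ with $|n|-1$ entries. It uses $|n|+1$ variables. Apply Lemma 4.3 a total of $|n|-1-r$ times, reordering as needed, to obtain $n$. The resulting example uses $2|n|-r\le d$ variables. ∎

Theorem C gives optimality in terms of $d$. I do not know whether $\lambda(I)-1$ can always be replaced by $\lceil\lambda(I)/2\rceil$ when the monomial ideal $I$ is not generated in one degree.

## 5. Proof of Theorem D

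Let $S=k[x,y,z]$ and $L=\mathcal O_C(1)$. Let $W\subseteq H^0(C,L)$ be the image of the linear forms of $\mathbb P^m$. A product of spaces of sections means the span of the products. Then
$$H^0(C,L^a)/W^a\cong H^1(\mathbb P^m,\mathcal I_C(a))\qquad(a\ge1),$$
and this space vanishes for $a\gg0$.

**Step 1: a plane model.** Choose a morphism $\pi:C\to\mathbb P^2$ that is birational onto a curve with at most nodes [Ha, Corollary IV.3.11]. Let $f\in S_c$ be the equation of this curve, and put $H=\pi^*\mathcal O(1)$. There is $j_0\ge0$ such that, for all $j\ge j_0$,
$$H^1(C,L^a\otimes H^j)=0\qquad(a\ge0),\tag{6}$$
$$W^aS_j=H^0(C,L^a\otimes H^j)\qquad(a\ge1).\tag{7}$$

Indeed, (6) holds as soon as $cj>2g(C)-2$. The map $W\otimes\mathcal O_{\mathbb P^2}\to\pi_*L$ is surjective, because $W$ has no base points and separates the two points over each node. Serre vanishing for its kernel gives (7) for $a=1$ and large $j$. For $a\ge2$, a base-point-free pencil in $W$ gives an exact sequence
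$$0\to L^{a-2}\otimes H^j\to(L^{a-1}\otimes H^j)^{\oplus2}\to L^a\otimes H^j\to0.$$
So (7) follows from (6) by induction on $a$.

**Step 2: assigned base points.** Let $E$ be the reduced divisor on $C$ lying over the nodes. Choose $D\ge c+j_0$ such that $H^D\otimes L^{-1}(-2E)$ is very ample. By Bertini's theorem, its linear system contains a reduced divisor $B$ disjoint from $E$. Let $\tau$ be a section of $H^D\otimes L^{-1}$ with divisor $2E+B$.

Let $\mathcal J\subseteq\mathcal O_{\mathbb P^2}$ be the ideal sheaf with stalk $\mathfrak m_p^2$ at each node, stalk $\mathfrak m_p$ at each point of $\pi(B)$, and the unit ideal elsewhere. For $a\ge1$ and $j\ge0$, put $j'=j+D-c$, so that $j'\ge j_0$. The map $u\mapsto\pi^*u/\tau^a$ gives an exact sequence
$$0\to\mathcal J^{a-1}((a-1)D+j')\xrightarrow{\ f\ }\mathcal J^a(aD+j)\to\pi_*(L^a\otimes H^j)\to0.\tag{8}$$

Exactness can be checked after completion. At a node we may take $f=vw$ in $k[[v,w]]$. Then $(v,w)^{2a}\cap(f)=f(v,w)^{2a-2}$, and the image of $(v,w)^{2a}$ on the two branches is $v^{2a}k[[v]]\oplus w^{2a}k[[w]]$. At a point of $\pi(B)$ we may take $f=v$. Then $(v,w)^a\cap(f)=f(v,w)^{a-1}$, and the image is $w^ak[[w]]$. At all other points exactness is clear.

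Line bundles on $\mathbb P^2$ have no $H^1$. By (6), (8) and induction on $a$, it follows that $H^1(\mathcal J^a(aD+j))=0$ for all $a\ge0$ and $j\ge j_0$. Put
$$U_{a,j}=H^0(\mathbb P^2,\mathcal J^a(aD+j))\subseteq S_{aD+j}.$$
We obtain exact sequences
$$0\to U_{a-1,j'}\xrightarrow{\ f\ }U_{a,j}\to H^0(C,L^a\otimes H^j)\to0\qquad(a\ge1,\ j\ge0).\tag{9}$$

**Step 3: an ideal generated in degree $D$.** Let $V\subseteq U_{1,0}\subseteq S_D$ be the preimage of $W$, and let $J$ be the ideal generated by $V$. Then $fS_{D-c}\subseteq V$ and $V^aS_j\subseteq U_{a,j}$. We claim that
$$U_{a,j}=V^aS_j\qquad(a\ge0,\ j\ge j_0),\tag{10}$$
$$U_{a,0}/V^a\cong H^0(C,L^a)/W^a\qquad(a\ge1).\tag{11}$$

Equation (10) is trivial for $a=0$. If it holds for $a-1$, then for every $j\ge0$,
$$fU_{a-1,j'}=fV^{a-1}S_{j+D-c}\subseteq V^aS_j.$$
Hence (9) gives $U_{a,j}/V^aS_j\cong H^0(C,L^a\otimes H^j)/W^aS_j$. Together with (7), this proves (10) and (11) for $a$.

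The stalks of $\mathcal J^a$ are powers of maximal ideals of regular local rings, so they are closed. Therefore $[\overline{J^a}]_{aD+j}\subseteq U_{a,j}$. Conversely, if $a\ge1$ and $u\in U_{a,0}$, then (11) gives $u^h\in U_{ah,0}=V^{ah}$ for $h\gg0$. So $u\in\overline{J^a}$. We conclude that
$$[\overline{J^a}/J^a]_{aD+j}=0\qquad(a\ge0,\ j\ge j_0),\tag{12}$$
$$[\overline{J^a}/J^a]_{aD}\cong H^1(\mathbb P^m,\mathcal I_C(a))\qquad(a\ge1).\tag{13}$$

**Step 4: the ideal $I$.** Put $I=J+\mathfrak m^{D+1}$ and let $n\ge1$. By Lemma 4.1, $\overline{I^n}/I^n$ vanishes in degrees below $nD$. In degree $nD+t$ it agrees with $\overline{J^a}/J^a$, where $a=\max(n-t,0)$.

For $t\ge n$ this component is zero, since $a=0$. For $1\le t<n$ we have $nD+t=aD+t(D+1)$ and $t(D+1)\ge j_0$, so it is zero by (12). For $t=0$ it is $H^1(\mathbb P^m,\mathcal I_C(n))$ by (13). This proves the first assertion.

**Step 5: a single failure.** Let $C$ be a smooth connected curve of type $(N,N+2)$ on a smooth quadric $\mathbb P^1\times\mathbb P^1\subset\mathbb P^3$. Such a curve exists by Bertini's theorem. The exact sequence
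$$0\to\mathcal O_{\mathbb P^3}(-2)\to\mathcal I_C\to\mathcal O_{\mathbb P^1\times\mathbb P^1}(-N,-N-2)\to0$$
gives
$$H^1(\mathbb P^3,\mathcal I_C(n))\cong H^1(\mathbb P^1\times\mathbb P^1,\mathcal O(n-N,\,n-N-2)).$$
By the Künneth formula, this space is one-dimensional for $n=N$ and zero for every other $n$. ∎
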